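\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{2^{\aleph_0}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\Mb}{{\mathbb M}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\bfr}{{\mathfrak b}}
\newcommand{\pfr}{{\mathfrak p}}
\newcommand{\sfr}{{\mathfrak s}}
\newcommand{\tf}{{\mathfrak t}}
\newcommand{\omf}{P(\omega)/{\rm fin}}
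\newcommand{\subs}{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Cardinal invariants of projections]{Cardinal invariants that distinguish the Calkin algebra from $P(\omega)/{\rm fin}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the tower number and the almost disjointness number can both change when $\omf$ is replaced by the poset of projections in the Calkin algebra. It is consistent that there is a maximal orthogonal family of $\aleph_1$ projections while every infinite maximal almost disjoint family has size $\aleph_2$. It is also consistent that every maximal tower of projections is longer than every maximal tower of sets. Finally, we prove in ZFC the analog of $\pfr=\tf$ for projections.
\end{abstract}

\maketitle

Let $\{e_n\}$ be the standard basis of $l^2=l^2(\omega)$, let $\pi$ be the quotient map from the bounded operators on $l^2$ onto the Calkin algebra, and let $\Pc$ be the poset of projections in the Calkin algebra. Writing $P_A$ for the projection onto $l^2(A)$, we have the \emph{diagonal embedding} $A\mapsto\pi(P_A)$ of $\omf$ into $\Pc$. We use the terminology of Wofsey \cite{Wof}. For an infinite regular $\kappa$, a \emph{$\kappa$-limit} in a poset is a strictly increasing $\kappa$-sequence together with a minimal upper bound. An \emph{adf} is an infinite almost disjoint family of infinite subsets of $\omega$. An \emph{aof} is an infinite family of mutually orthogonal nonzero elements of $\Pc$, or a family of projections lifting one.

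Wofsey asked which lengths of limits and which cardinalities of maximal aofs occur in $\Pc$, and more generally whether the ``quantized'' cardinal invariants agree with the classical ones. We consider the following three, which correspond to the classical $\tf$, $\af$ and $\pfr$:
\begin{enumerate}
\item $\tf^*$, the least $\kappa$ such that $\Pc$ has a $\kappa$-limit. Equivalently, this is the least length of a decreasing sequence in $\Pc-\{0\}$ with no nonzero lower bound.
\item $\af^*$, the least cardinality of a maximal aof.
\item $\pfr^*$, the least cardinality of a centered subset of $\Pc$ with no nonzero lower bound. Here \emph{centered} means that every finite subset has a nonzero lower bound.
\end{enumerate}

The consistency results of \cite{Wof} run parallel to the classical ones: Hechler's posets add short limits and small maximal aofs, and Martin's Axiom implies $\tf^*=\af^*=\cc$. Bice \cite{Bi1,Bi2} went on to study variants of these invariants and the behavior of towers under the diagonal embedding, and Zamora-Avil\'es \cite{Zam} showed that $\Pc$ and $\omf$ can have different kinds of gaps. To our knowledge, it has remained open whether $\tf^*$ can differ from $\tf$, whether $\af^*$ can differ from $\af$, and whether $\pfr^*=\tf^*$. We answer all three questions:
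\begin{enumerate}
\item It is consistent that $\tf=\aleph_1<\tf^*=\cc$, with $\cc$ arbitrarily large, and that no limit in $\omf$ has the same length as a limit in $\Pc$ (Theorem \ref{tthm}).
\item It is consistent that $\af^*=\aleph_1<\af=\aleph_2$ (Theorem \ref{athm}).
\item ZFC proves $\pfr^*=\tf^*$ (Theorem \ref{pt}).
\end{enumerate}
We do not decide whether $\af<\af^*$ is consistent.

Both separations come from superposition. In Section 1 we use the fact that a normalized sum of many orthogonal vectors is hardly affected by a few bad terms. In Sections 2 and 3 we use the fact that a unit vector can be moved from one member of an aof to another in small steps. Section 4 deduces $\pfr^*=\tf^*$ from a saturation theorem of Malliaris and Shelah. The sources of the methods are indicated where they are used. For the classical invariants, including $\bfr$ and $\sfr$, see \cite{Bla}.

We will use some standard facts about $\Pc$ (see \cite{Far,Bi1}). Countably many mutually orthogonal elements of $\Pc$ lift to mutually orthogonal projections. A \emph{block sequence} is a sequence $(v_k)$ of unit vectors with finite, successive supports, and $\langle v_k\rangle$ denotes the image under $\pi$ of the projection onto its closed span. Every nonzero element of $\Pc$ lies above some $\langle v_k\rangle$. The compression of $P_A$ to that span is diagonal, with entries $\|P_Av_k\|^2$. In particular, $\langle v_k\rangle\leq\pi(P_A)$ iff $\|P_Av_k\|\to1$. Throughout, $Q$ is the countable set of normalizations of nonzero finitely supported vectors with coordinates in ${\mathbb Q}+i{\mathbb Q}$. In a forcing extension, a ground model operator is identified with the operator having the same matrix.

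\section{Forcing long limits in $\Pc$}

We want to add lower bounds in $\Pc$ without destroying any limit in $\omf$. Our poset is a version of Laver forcing with a filter in which a condition may be disobeyed, at a price.

\begin{definition}
Let $\Fc$ be a proper filter on $Q$. For $\Phi:Q^{<\omega}\to\Fc$ and $s\subs t$ in $Q^{<\omega}$, put
\[\cost_\Phi(s,t)=\sum\Big\{\frac1{n+1}:|s|\leq n<|t|,\ t(n)\notin\Phi(t|n)\Big\}.\]
The poset $\Lb(\Fc)$ consists of the triples $(s,\Phi,r)$ with $s$ and $\Phi$ as above and $r$ a positive rational. We let $(t,\Psi,\rho)\leq(s,\Phi,r)$ if $t\supseteq s$, $\Psi(u)\subs\Phi(u)$ for all $u$, and $\cost_\Phi(s,t)+\rho\leq r$.
\end{definition}

Finitely many conditions with the same stem $s$ have a common extension, so $\Lb(\Fc)$ is $\sigma$-centered. The generic stems have a union $x\in Q^\omega$. By density, every $\Phi:Q^{<\omega}\to\Fc$ in the ground model satisfies
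\begin{equation}\label{err}
\sum\Big\{\frac1{n+1}:x(n)\notin\Phi(x|n)\Big\}<\infty.
\end{equation}

For a finite set $F$ of projections on $l^2$, let
\[W(F,n,m)=\{v\in Q:\min\supp v\geq m\text{ and }\|(1-p)v\|<2^{-n}\text{ for all }p\in F\}.\]
Then $\pi[F]$ has a nonzero lower bound iff all the sets $W(F,n,m)$ are nonempty. For the forward direction, approximate the terms of an orthonormal sequence in the range of a lift of the lower bound. For the converse, take $\langle v_n\rangle$ for a block sequence with $v_n\in W(F,n,0)$. In particular, being centered is absolute.

\begin{lemma}\label{add}
Every centered subset of $\Pc$ acquires a nonzero lower bound after forcing with $\Lb(\Fc)$ for a suitable filter $\Fc$.
\end{lemma}
\begin{proof}
Lift the set to a family $\Xc$ of projections, which we may assume is nonempty. Let $\Fc$ be generated by the sets $W(F,n,m)$ for finite $F\subs\Xc$. Let $x$ be generic, and let $D$ be the set of $n$ such that the support of $x(n)$ lies above those of all $x(i)$, $i<n$. For $p\in\Xc$, let $E_p$ be the set of $n$ such that $n\notin D$ or $\|(1-p)x(n)\|\geq2^{-n}$. By (\ref{err}), $\sum_{n\in E_p}1/(n+1)<\infty$, so $|E_p\cap[2^k,2^{k+1})|=o(2^k)$.

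Let $q$ be the projection onto the closed span of the characteristic functions of the sets $D\cap[2^k,2^{k+1})$. Then $q$ has infinite rank and each $P_{E_p}q$ is compact (this is the thinness criterion of \cite[Section 2]{Wof}). Let $J$ be the partial isometry with $Je_n=x(n)$ for $n\in D$ and $Je_n=0$ otherwise. Since $(1-p)JP_{\omega-E_p}$ is Hilbert--Schmidt, $(1-p)Jq$ is compact. Thus $\pi(JqJ^*)$ is the desired lower bound.
\end{proof}

The next property is the strong preservation of $\omega$-hitting of Brendle and Hru\v{s}\'ak \cite{BH}. Its use for towers goes back to the analysis of Hechler forcing by Baumgartner and Dordal \cite{BD}.

\begin{definition}
A set $S\subs\omega$ \emph{hits} a family $\Zc$ if $S\cap Z$ is infinite for every $Z\in\Zc$. A poset \emph{preserves hitting} if for every name $\dot Y$ for an infinite subset of $\omega$, there is a countable family $\Zc$ of infinite sets such that every ground model set hitting $\Zc$ is forced to have infinite intersection with $\dot Y$.
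\end{definition}

\begin{lemma}\label{hit}
For every filter $\Fc$, the poset $\Lb(\Fc)$ preserves hitting.
\end{lemma}
\begin{proof}
Given $\dot Y$, let $Z(t,\rho)$ be the set of $m$ such that no condition of the form $(t,\Phi,\rho)$ forces $m\notin\dot Y$. Let $\Zc$ consist of those $Z(t,\rho)$ that are infinite. For \emph{every} $v\in Q$ we have
\begin{equation}\label{pay}
Z(t^\frown v,\rho')\subs Z(t,\rho)\quad\text{if }\rho'+\frac1{|t|+1}\leq\rho,
\end{equation}
because then $(t^\frown v,\Phi,\rho')\leq(t,\Phi,\rho)$ for all $\Phi$.

Suppose that $S$ hits $\Zc$ but $(s,\Phi,2r)\Vdash S\cap\dot Y\subs l$ for some $l\in\omega$. Lengthening $s$ at no cost, we may assume $1/(|s|+1)\leq r$. If $t\supseteq s$ and $\cost_\Phi(s,t)+\rho\leq2r$, then $S\cap Z(t,\rho)\subs l$, and hence $Z(t,\rho)$ is finite.

We define $\Psi(t)\subs\Phi(t)$ by recursion on $t\supseteq s$, writing $\rho_t=r-\cost_\Psi(s,t)$. If $\rho_t\leq0$, or if $t$ does not extend $s$, let $\Psi(t)=\Phi(t)$. Otherwise $Z(t,\rho_t+r)$ is finite. For each $m\in Z(t,\rho_t+r)-Z(t,\rho_t)$ choose $\Phi_m$ with $(t,\Phi_m,\rho_t)\Vdash m\notin\dot Y$, and let $\Psi(t)=\Phi(t)\cap\bigcap_m\Phi_m(t)$.

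We claim that $Z(u,\rho_u)\subs Z(t,\rho_t)$ whenever $t\supseteq s$, $u=t^\frown v$ and $\rho_u>0$. If $v\notin\Psi(t)$, this is (\ref{pay}). If $v\in\Psi(t)$, then $\rho_u=\rho_t$, and (\ref{pay}) gives $Z(u,\rho_u)\subs Z(t,\rho_t+r)$. Each $m\in Z(t,\rho_t+r)-Z(t,\rho_t)$ is excluded from $Z(u,\rho_u)$ because $(u,\Phi_m,\rho_t)\leq(t,\Phi_m,\rho_t)$. This proves the claim. Hence $Z(t,\rho_t)\subs Z(s,r)$ whenever $\rho_t>0$.

Now if $(t,\Theta,\rho)\leq(s,\Psi,r)$ forces $m\in\dot Y$, then $\rho_t>0$, and $m\in Z(t,\rho_t)$ since conditions with the same stem are compatible. So $(s,\Psi,r)$ forces $\dot Y$ to be contained in the finite set $Z(s,r)$, a contradiction.
\end{proof}

The following standard observation handles the limit stages of both of our iterations. We write $V_\gamma=V[G_\gamma]$ for the intermediate extensions.

\begin{lemma}\label{lim}
Let $\Pb_\gamma$ be a finite support iteration of ccc posets of limit length, and let $\dot X$ name a subset of a countable set $L\in V$. There are $\gamma_n<\gamma$ and $\Pb_{\gamma_n}$-names $\dot X_n$ for subsets of $L$ such that it is forced that $\dot X\subs\dot X_n$ for all $n$, and that a set $S\in V$ meets $\dot X$ iff it meets every $\dot X_n$.
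\end{lemma}
\begin{proof}
If $\gamma$ has uncountable cofinality, take $\dot X_n$ to be a nice name for $\dot X$. Otherwise let $\gamma_n$ increase to $\gamma$, and let $X_n$ be the set of $x\in L$ such that some $p\in\Pb_\gamma$ with $p|\gamma_n\in G_{\gamma_n}$ forces $x\in\dot X$. A condition in $G_\gamma$ that forces $\dot X\cap S=\emptyset$ belongs to some $\Pb_{\gamma_n}$, and then $X_n\cap S=\emptyset$.
\end{proof}

It follows by induction that a finite support iteration of ccc posets that preserve hitting also preserves hitting. At a successor stage, apply the inductive hypothesis to names for the members of the family supplied by the last iterand. At a limit stage, apply it to the names $\dot X_n$, and use Lemma \ref{lim} for the sets $S-l$.

\begin{theorem}\label{tthm}
Assume GCH, and let $\kappa$ be the successor of a regular uncountable cardinal. There is a ccc extension in which
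\[\tf=\sfr=\aleph_1<\pfr^*=\tf^*=\cc=\kappa\]
and there is no $\kappa$-limit in $\omf$.
\end{theorem}
\begin{proof}
Iterate the posets of Lemma \ref{add} with finite support for $\kappa$ steps, using the usual bookkeeping to treat every centered family of size $<\kappa$. Each $V_\gamma$ with $\gamma<\kappa$ has fewer than $\kappa$ reals. In the final model, $\kappa\leq\pfr^*\leq\tf^*\leq\cc\leq\kappa$.

The iteration preserves hitting. For any countable family $\Zc\in V$ of infinite sets, there is $S\in V$ such that both $S$ and $\omega-S$ hit $\Zc$. Hence $P(\omega)\cap V$ remains a splitting family, and $\tf\leq\sfr=\aleph_1$.

Suppose that $((A_\xi)_{\xi<\kappa},B)$ is a limit in $\omf$. We may assume $B=\omega$. Then every infinite set has infinite intersection with some $A_\xi$. By closing off, find $\gamma<\kappa$ of cofinality $\omega_1$ such that $A_\xi\in V_\gamma$ for all $\xi<\gamma$, and every infinite subset of $\omega$ in $V_\gamma$ has infinite intersection with some $A_\xi$, $\xi<\gamma$. The rest of the iteration preserves hitting over $V_\gamma$. Let $\Zc\in V_\gamma$ be the countable family associated with a name for $\omega-A_\gamma$. Since $\gamma$ has uncountable cofinality, a single $A_\xi$ with $\xi<\gamma$ hits $\Zc$. But then $A_\xi-A_\gamma$ is infinite, which is impossible.
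\end{proof}

In this model all limits in $\Pc$ have length $\kappa$ and all limits in $\omf$ are shorter. Wofsey \cite{Wof} used CH to construct one limit that is not preserved by the diagonal embedding. We obtain the following.

\begin{cor}
``No limit in $\omf$ remains a limit under the diagonal embedding'' is consistent with ZFC.
\end{cor}

\section{Absorbing aofs}

We next construct the aof that will witness $\af^*=\aleph_1$. Its main property is a noncommutative relative of the Shelah--Stepr\=ans property of adfs (see \cite{BGHR}), in which fractional weights are allowed.

A unit vector $v$ is \emph{$m$-remote} if $\|P_mv\|<1/m$, where $m=\{0,\dots,m-1\}$ is a positive integer. As $m\to\infty$, any compact operator tends to $0$ uniformly on the $m$-remote vectors. Let $\Eb$ be the countable set of finite subsets of $Q$, and let $\Lambda$ be the set of nonzero countable limit ordinals. A \emph{weight} is a finitely supported function $c:\omega_1\to{\mathbb Q}\cap[0,1]$ such that $|c|=\sum_ic(i)\leq1$. We write $\delta_\alpha$ for the characteristic function of $\{\alpha\}$.

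\begin{definition}
Let $(p_i)_{i<\omega_1}$ be an aof of projections on $l^2$. For a weight $c$ and a finite $F\subs\omega_1$, let $O(c,F,m)$ be the set of $E\in\Eb$ such that every $v\in E$ is $m$-remote and satisfies
\[\big|\|p_iv\|^2-c(i)\big|<1/m\quad\text{for all }i\in F.\]
These sets are the \emph{neighborhoods} of $c$. A set $\Xc\subs\Eb$ \emph{accumulates at $c$} if it meets every neighborhood of $c$. The aof is \emph{absorbing} if whenever $\Xc$ accumulates at $c$ and $t\in[0,1-|c|]$ is rational, $\Xc$ accumulates at $c+t\delta_\alpha$ for all but countably many $\alpha\in\Lambda$.
\end{definition}

The neighborhoods of $c$ are directed downward. A finite union of elements of $\Eb$ belongs to a neighborhood iff each of its terms does.

\begin{lemma}\label{max}
An absorbing aof is maximal.
\end{lemma}
\begin{proof}
Suppose $p$ has infinite rank and every $p_ip$ is compact. Take an orthonormal sequence $(u_n)$ in the range of $p$, and $v_n\in Q$ with $\|u_n-v_n\|\to0$. Then $(v_n)$ is weakly null and $\|p_iv_n\|\to0$ for each $i$. So $\{\{v_n\}:n\in\omega\}$ accumulates at $0$, but not at any $\delta_\alpha$.
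\end{proof}

\begin{definition}
For $\epsilon>0$, let $\Sigma(c,F,\epsilon,m)$ be the set of $E\in O(c,\supp c,m)$ such that
\[\sum_{i\in F}\|p_iv\|^2>1-|c|-\epsilon\quad\text{for all }v\in E.\]
We say that $F$ \emph{$\epsilon$-captures $\Xc$ over $c$} if $\Xc$ meets $\Sigma(c,F,\epsilon,m)$ for every $m$. A \emph{disjoint sequence} is an $\omega$-sequence of pairwise disjoint nonempty finite subsets of $\omega_1$.
\end{definition}

Until the end of Section 3, the ground model $V$ satisfies CH. Fix in $V$ a sequence $(f_\alpha)_{\alpha<\omega_1}$ of increasing functions in $\omega^\omega$ which is increasing and unbounded modulo finite sets.

\begin{prop}\label{build}
There is an absorbing aof $(p_i)_{i<\omega_1}$ in $V$ such that the following holds in every ccc extension in which $(f_\alpha)$ is unbounded.
\begin{itemize}
\item[$(*)$] Let $\Xc\subs\Eb$ and let $c$ be a weight. Suppose that for each $\epsilon>0$ there is a disjoint sequence in $V$ all of whose terms $\epsilon$-capture $\Xc$ over $c$. Then for all but countably many $\alpha\in\Lambda$, $\Xc$ accumulates at $c+t\delta_\alpha$ for every rational $t\in[0,1-|c|]$.
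\end{itemize}
\end{prop}
\begin{proof}
Enumerate in type $\omega_1$ the disjoint sequences and the pairs $(\Xc,c)$ of $V$. Call such an object \emph{available at $\alpha$} if it is enumerated before $\alpha$ and its terms, or the support of $c$, are contained in $\alpha$. Each object is available at all but countably many $\alpha$. Let $(\tau_n,k_n)_{n\geq1}$ list the pairs consisting of a rational in $[0,1]$ and a positive integer, each infinitely often. Let $n^+$ be the next index after $n$ with the same pair.

Begin with mutually orthogonal projections $p_i$, $i<\omega$, of infinite rank. At stage $\alpha\in\Lambda$ we define all the $p_{\alpha+k}$, $k<\omega$. Choose mutually orthogonal projections $q_i$, $i<\alpha$, with $q_i-p_i$ compact. By adding at most one dimension to each, we may assume $\sum q_i=1$ strongly. Write $q_D=\sum_{i\in D}q_i$. Assign the available pairs $(\Xc,c)$ to indices $n$ with $\tau_n=1$, so that each is assigned infinitely often, and list the available disjoint sequences in type at most $\omega$.

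Recursively choose nonempty finite sets $D_n$ partitioning $\alpha$, an increasing sequence of integers $m_n$, and sets $E_n\in\Eb$, as follows.
\begin{itemize}
\item[(a)] For each of the first $n$ available sequences $(F_j)$, there is $j\leq m_n$ with $F_j\subs D_n$.
\item[(b)] Every $m_n$-remote $v$ satisfies $\sum_{i\in D_n}\big|\|p_iv\|^2-\|q_iv\|^2\big|<2^{-n}$.
\item[(c)] Let $D=\bigcup_{l<n}D_l$. Suppose that $(\Xc,c)$ is assigned to $n$, and that some $E\in\Xc\cap O(c,\supp c,n)$ has $\|q_Dv\|^2<|c|+1/n$ for all $v\in E$. Then $E_n$ is such a set, and $\|q_{D_n}v\|^2>1-|c|-1/n$ for all $v\in E_n$. In all other cases $E_n=\emptyset$.
\end{itemize}
To achieve this, choose $E_n$ first, then a large enough $D_n\subs\alpha-D$, and then a large enough $m_n$.

Now take $h_n\geq f_\alpha(m_{n^+})$ so large that $E_n\subs l^2(h_n)$ and the finite-dimensional space $H_n=q_{D_n}l^2(h_n)$ is nonzero. Let $U_n$ be an isometry from $H_n$ into ${\rm ran}(q_{D_n})\ominus H_n$. Let $r_n$ and $r_n'$ be the projections onto the orthogonal spaces
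\[\{\sqrt{\tau_n}\,u+\sqrt{1-\tau_n}\,U_nu:u\in H_n\}\quad\text{and}\quad\{\sqrt{1-\tau_n}\,u-\sqrt{\tau_n}\,U_nu:u\in H_n\}.\]
Put $p_\alpha=\sum_nr_n$, and $p_{\alpha+k}=\sum\{r_n':k_n=k\}$ for $k\geq1$. These projections are mutually orthogonal and have infinite rank. Their products with any $q_i$ have finite rank, so we obtain an aof. If $v\in l^2(h_n)$ then $q_{D_n}v\in H_n$, and so
\begin{equation}\label{split}
\|p_\alpha v\|^2\geq\tau_n\|q_{D_n}v\|^2,\qquad\|p_{\alpha+k_n}v\|^2\geq(1-\tau_n)\|q_{D_n}v\|^2.
\end{equation}

We verify $(*)$. For each rational $\epsilon>0$, let $(F_j^\epsilon)\in V$ be as in its hypothesis. Choose $E^\epsilon_{j,m}\in\Xc\cap\Sigma(c,F^\epsilon_j,\epsilon,m)$, and choose $g_\epsilon(m)$ so that $E_{j,m}^\epsilon\subs l^2(g_\epsilon(m))$ for all $j\leq m$. All but countably many $\alpha\in\Lambda$ have the following properties: $\supp c\subs\alpha$, each $(F^\epsilon_j)$ is available at $\alpha$, and for each $\epsilon$ there are infinitely many $m$ with $g_\epsilon(m)\leq f_\alpha(m)$. Fix such an $\alpha$, and use the notation of stage $\alpha$.

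Let $t=\tau(1-|c|)$ with $\tau\in[0,1]$ rational, let $F\subs\omega_1$ be finite, and fix $\epsilon$. Choose $k\geq1$ with $\alpha+k\notin F$. The weight
\[d=c+t\delta_\alpha+(1-|c|-t)\delta_{\alpha+k}\]
has $|d|=1$ and agrees with $c+t\delta_\alpha$ on $F$. Let $m$ tend to infinity through values with $g_\epsilon(m)\leq f_\alpha(m)$, and let $n$ be the last index with $(\tau_n,k_n)=(\tau,k)$ and $m_n\leq m$. Then $n\to\infty$, and $g_\epsilon(m)\leq f_\alpha(m_{n^+})\leq h_n$. By (a), for large $m$ there is $j\leq m$ with $F_j^\epsilon\subs D_n$. Every $v\in E^\epsilon_{j,m}$ lies in $l^2(h_n)$, and by (b) it satisfies $\|q_{D_n}v\|^2>1-|c|-\epsilon-2^{-n}$.

Put $F'=F\cup\supp d$. By (\ref{split}) and the definition of $\Sigma$, uniformly for these $v$,
\[\sum_{i\in F'}\max\big(d(i)-\|p_iv\|^2,0\big)\leq\epsilon+o(1).\]
Also $\sum_{i\in F'}\|p_iv\|^2\leq1+o(1)$, since $\sum_{i\in F'}\pi(p_i)$ is a projection and $v$ is $m$-remote. As $|d|=1$, these two estimates give
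\[\sum_{i\in F'}\big|d(i)-\|p_iv\|^2\big|\leq2\epsilon+o(1).\]
Since $F$ and $\epsilon$ were arbitrary, $\Xc$ accumulates at $c+t\delta_\alpha$. This proves $(*)$.

Finally, suppose $\Xc\in V$ accumulates at $c$, and $(\Xc,c)$ is available at $\alpha$. Whenever this pair is assigned to $n$, a set $E$ as in (c) exists: any member of $\Xc\cap O(c,D\cup\supp c,m)$ will do if $m$ is large. By (c) and (\ref{split}), $\{\alpha\}$ then $\epsilon$-captures $\Xc$ over $c$ for every $\epsilon$. So the hypothesis of $(*)$ holds, and the aof is absorbing in $V$.
\end{proof}

\section{Forcing a small maximal aof}

Fix the aof of Proposition \ref{build}. Call a ccc extension of $V$ \emph{good} if in it $(f_\alpha)$ is unbounded and $(p_i)$ is absorbing. We will destroy all small maximal adfs while keeping the model good.

The outline is that of the proofs of the consistency of $\bfr<\af$ by Shelah \cite{She} and Brendle \cite{Bre}. We use Mathias forcing with an ultrafilter approximated by definable filters, as in \cite{Bre} and in the work of Guzm\'an and Kalajdzievski \cite{GK}, which build on \cite{Can}. Lemmas \ref{fin} and \ref{scale} are versions of their arguments. The new step is Lemma \ref{key}.

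\begin{definition}
For $Y\subs[\omega]^{<\omega}$, let $[Y]$ be the closed set of all $\Uc\in\beta\omega$ such that every $A\in\Uc$ contains a member of $Y$. A subset of $\beta\omega$ is \emph{tame} if it is a countable intersection of such sets. A \emph{test} on a countable set $L$ is a set $R\subs\omega\times[\omega]^{<\omega}\times L$. For $S\subs L$, put
\[Y_l^S=\{t:(l,t,x)\in R\text{ for some }x\in S\},\qquad R[S]=\bigcap_l[Y_l^S].\]
\end{definition}

Clopen sets are tame (let $Y$ consist of singletons), and hence so is $\omega^*=\beta\omega-\omega$. The sets $R[S]$ are tame and increase with $S$.

Tests represent names. For $\Uc\in\omega^*$, let $\Mb(\Uc)$ be the $\sigma$-centered Mathias poset of pairs $(s,A)$ with $s$ finite and $A\in\Uc$ lying above $s$. Enumerate $[\omega]^{<\omega}$ as $(s_l)$. Given a name $\dot X$ for a subset of $L$, let $(l,t,x)\in R$ iff some condition with stem $s_l\cup t$ forces $x\in\dot X$. Since conditions with the same stem are compatible, a density argument shows that for every $S\subs L$,
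\begin{equation}\label{name}
\Vdash_{\Mb(\Uc)}\dot X\cap S\neq\emptyset\quad\text{iff}\quad\Uc\in R[S].
\end{equation}

\begin{lemma}\label{fin}
Let $K$ be tame and let $R$ be a test on $L$. There are families $\Sc_n$, $n\geq1$, of finite subsets of $L$ such that for all $S\subs L$, we have $K\cap R[S]\neq\emptyset$ iff $S$ includes a member of every $\Sc_n$.
\end{lemma}
\begin{proof}
Write $K=\bigcap_l[Y_l]$. Say that $S$ is $n$-large if every partition of $\omega$ into $n$ possibly empty pieces has a piece which, for every $l<n$, contains a member of $Y_l$ and a member of $Y_l^S$. If $\Uc\in K\cap R[S]$, the piece that lies in $\Uc$ shows that $S$ is $n$-large for all $n$. If $K\cap R[S]=\emptyset$, then by compactness of $\beta\omega$, we can cover $\omega$ by finitely many sets, each of which contains no member of some $Y_l$ or of some $Y_l^S$. In that case $S$ fails to be $n$-large for some $n$. Finally, by compactness of $n^\omega$, every $n$-large set has a finite $n$-large subset. Let $\Sc_n$ consist of the finite $n$-large sets.
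\end{proof}

For the next three lemmas, work in a good model and fix an adf $\Ac$. Let $\Ac\cup\{\infty\}$ be the one-point compactification of the discrete set $\Ac$. Define a continuous map $\theta:\omega^*\to\Ac\cup\{\infty\}$ by letting $\theta(\Uc)$ be the element of $\Uc\cap\Ac$ if there is one, and $\infty$ otherwise. Preimages of clopen sets are tame. Call $K\subs\omega^*$ \emph{free} if it is tame and $\infty\in\theta[K]$. By compactness:
\begin{itemize}
\item if a tame $K\subs\omega^*$ is not free, then $\theta[K]$ is a finite subset of $\Ac$, and in particular $\omega^*$ is free;
\item the intersection of a countable decreasing sequence of free sets is free.
\end{itemize}
Write $B_{\alpha,l}=\{(n,k):n\geq l,\ k\leq f_\alpha(n)\}$.

\begin{lemma}\label{scale}
Let $K$ be free and let $R$ be a test on $\omega\times\omega$. Suppose that some $\Uc\in K$ with $\theta(\Uc)=\infty$ lies in $R[\{n\}\times\omega]$ for all $n$. Then $K_\alpha=K\cap\bigcap_lR[B_{\alpha,l}]$ is free for some $\alpha$.
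\end{lemma}
\begin{proof}
The sets $K_\alpha$ increase with $\alpha$. If none is free, then the $\theta[K_\alpha]$ form an increasing $\omega_1$-sequence of finite subsets of $\Ac$, so their union $\Ac_0$ is finite. The tame set $J=K-\theta^{-1}[\Ac_0]$ contains $\Uc$ and misses every $K_\alpha$. Apply Lemma \ref{fin} to $J$, and choose $g(n)$ so that $\{n\}\times g(n)$ includes a member of each of $\Sc_1,\dots,\Sc_n$. Take $\alpha$ such that $g(n)\leq f_\alpha(n)$ infinitely often. Then $J$ meets every $R[B_{\alpha,l}]$, so by compactness it meets $K_\alpha$, a contradiction.
\end{proof}

For a test $R$ on $\Eb$ and a weight $d$, let $R_d$ be the intersection of the sets $R[O]$ over all neighborhoods $O$ of $d$. When $R$, $c$ and $\epsilon$ are fixed, we write
\[K^F=K\cap\bigcap_mR[\Sigma(c,F,\epsilon,m)].\]
The idea of the next proof is to divide the missing weight among so many ordinals that replacing any one of them does not take us out of $K^F$.

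\begin{lemma}\label{key}
Let $R$ be a test on $\Eb$, let $c$ be a weight, and let $N$ be a positive integer with $1/N<\epsilon$. If $K$ is free and $\infty\in\theta[K\cap R_c]$, then there is a club $C\subs\omega_1$ such that $K^F$ is free for every $F\in[C]^N$.
\end{lemma}
\begin{proof}
Let $\Lambda'=\Lambda-\supp c$. For $a\subs\Lambda'$ with $|a|\leq N$, put
\[c_a=c+\frac{1-|c|}N\sum_{\beta\in a}\delta_\beta,\qquad T(a)=\theta[K\cap R_{c_a}].\]
Thus $\infty\in T(\emptyset)$. We need three facts.
\begin{itemize}
\item[(a)] If $|a|<N$ and a clopen set $W\subs\Ac\cup\{\infty\}$ meets $T(a)$, then $W$ meets $T(a\cup\{\beta\})$ for all but countably many $\beta\in\Lambda'$.
\item[(b)] If $|a|<N$ and $x\in T(a\cup\{\beta\})$ for infinitely many $\beta$, then $x\in T(a)$.
\item[(c)] If $F\in[\Lambda']^N$ and $|a\cap F|\geq N-1$, then $T(a)\subs\theta[K^F]$.
\end{itemize}

For (a), apply Lemma \ref{fin} to $J=K\cap\theta^{-1}[W]$, and let $\Xc_n=\{\bigcup S:S\in\Sc_n\}\subs\Eb$. A neighborhood includes a member of $\Sc_n$ iff it meets $\Xc_n$. So by compactness, for any weight $d$ we have $J\cap R_d\neq\emptyset$ iff every $\Xc_n$ accumulates at $d$. Now use the fact that $(p_i)$ is absorbing.

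For (b), each neighborhood $O$ of $c_a$ is also a neighborhood of $c_{a\cup\{\beta\}}$ for all but finitely many $\beta$. Hence the compact set $K\cap\theta^{-1}(x)$ meets each such $R[O]$, and so it meets $R_{c_a}$.

For (c), we have $\sum_{i\in F}c_a(i)\geq1-|c|-1/N>1-|c|-\epsilon$. So every $\Sigma(c,F,\epsilon,m)$ includes a neighborhood of $c_a$.

Let $(M_\xi)_{\xi<\omega_1}$ be a continuous $\in$-chain of countable elementary submodels of a large $H(\chi)$, containing all the objects above. Let $C=\{\xi:M_\xi\cap\omega_1=\xi\}$. Given $F=\{\alpha_1<\dots<\alpha_N\}\subs C$, write $a_i=\{\alpha_1,\dots,\alpha_i\}$ and $M^i=M_{\alpha_i}$. Then $a_{i-1}\in M^i$, while $\alpha_i$ lies in no countable set belonging to $M^i$. Therefore the conclusion of (a) holds for $\beta=\alpha_i$ whenever $a,W\in M^i$.

Suppose $K^F$ is not free, so that $\theta[K^F]$ is a finite subset of $\Ac$. For $1\leq i\leq N$, let
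\[X_i=\bigcup\{T(a_{i-1}\cup\{\beta\}):\beta\in\Lambda'-a_{i-1}\}\in M^i.\]
If $A\in X_i\cap\Ac\cap M^i$, then $A\in T(a_{i-1}\cup\{\beta\})$ for some $\beta\in M^i$. Apply (a) with $W=\{A\}$ to add $\alpha_{i+1},\dots,\alpha_N$ in turn. Together with (c), this gives
\[A\in T\big((F-\{\alpha_i\})\cup\{\beta\}\big)\subs\theta[K^F].\]
So $X_i\cap M^i$ is finite. By elementarity, $X_i$ is finite and contained in $M^i$.

In particular $T(a_i)\subs M^i$. For $x\in T(a_i)$, the set of $\beta$ with $x\in T(a_{i-1}\cup\{\beta\})$ belongs to $M^i$ and contains $\alpha_i$, so it is infinite. By (b), $T(a_i)\subs T(a_{i-1})$. It follows that $T(F)\subs T(a_1)\subs M^1$.

By (c), $T(F)$ is a finite subset of $\Ac$. Its complement $W$ is therefore a clopen set belonging to $M^1$, and $W$ meets $T(\emptyset)$ at $\infty$. Applying (a) to add $\alpha_1,\dots,\alpha_N$ in turn, we find that $W$ meets $T(F)$, which is absurd.
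\end{proof}

\begin{lemma}\label{dich}
Let $K$ be free, $R$ a test on $\Eb$, $c$ a weight, and $\epsilon>0$. There is a free $K'\subs K$ such that either
\begin{itemize}
\item[(i)] $\infty\notin\theta[K'\cap R_c]$, or
\item[(ii)] for some disjoint sequence $(F_j)\in V$, we have $K'\subs R[\Sigma(c,F_j,\epsilon,m)]$ for all $j$ and $m$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose no free subset of $K$ satisfies (i), and fix $N>1/\epsilon$. For each finite sequence $\bar F$ of finite subsets of $\omega_1$, let $K^{\bar F}$ be the intersection of $K$ with the sets $K^F$ for $F$ in $\bar F$. Whenever $K^{\bar F}$ is free, Lemma \ref{key} gives a club $C_{\bar F}$ for it. By diagonal intersection, there is a club $C$ such that every $\xi\in C$ lies in each $C_{\bar F}$ for which the terms of $\bar F$ are contained in $\xi$. Since we are in a ccc extension of $V$, we may shrink $C$ to a club in $V$.

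Divide the first $\omega$ elements of $C$ into consecutive blocks $F_j$ of size $N$. Then $(F_j)\in V$, and by induction every $K^{(F_0,\dots,F_j)}$ is free. Let $K'$ be their intersection.
\end{proof}

\begin{prop}\label{step}
In a good model of CH, for every adf $\Ac$ there is $\Uc\in\omega^*$ such that $\Mb(\Uc)$ forces that the extension is good and that $\Ac$ is not maximal.
\end{prop}
\begin{proof}
There are $\aleph_1$ tests on $\omega\times\omega$, and $\aleph_1$ triples $(R,c,\epsilon)$ as in Lemma \ref{dich} with $\epsilon$ rational. Build a decreasing $\omega_1$-sequence of free sets, taking intersections at limit stages. At successor stages, treat each test by Lemma \ref{scale} (doing nothing if its hypothesis fails) and each triple by Lemma \ref{dich}. By compactness, some $\Uc$ with $\theta(\Uc)=\infty$ lies in all these sets. The generic real for $\Mb(\Uc)$ is almost disjoint from every member of $\Ac$.

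Let $\dot g$ name an element of $\omega^\omega$, and let $R$ be the test associated with its graph. By (\ref{name}), $\Uc$ witnessed the hypothesis of Lemma \ref{scale} when $R$ was treated. So for some $\alpha$, the graph of $\dot g$ is forced to meet every $B_{\alpha,l}$. Hence $(f_\alpha)$ remains unbounded.

Now suppose that $\Xc\subs\Eb$ accumulates at $c$ in the extension. Choose a name for $\Xc$ that is forced to accumulate at $c$; this is possible because $\{\emptyset\}$ accumulates at every weight. Let $R$ be its test. By (\ref{name}), $\Uc\in R_c$, so for each rational $\epsilon$ alternative (ii) held when $(R,c,\epsilon)$ was treated. By (\ref{name}) again, every term of the resulting disjoint sequence $\epsilon$-captures $\Xc$ over $c$. Thus $(*)$ applies, and $(p_i)$ remains absorbing.
\end{proof}

\begin{theorem}\label{athm}
Assume GCH. There is a ccc extension in which $\af^*=\aleph_1$ and $\af=\cc=\aleph_2$.
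\end{theorem}
\begin{proof}
Iterate the posets of Proposition \ref{step} with finite support for $\omega_2$ steps, with bookkeeping that treats every adf of size at most $\aleph_1$. CH holds in $V_\gamma$ for $\gamma<\omega_2$. We must check that $V_\gamma$ is good when $\gamma\leq\omega_2$ is a limit and all earlier models are good. Note that the neighborhoods of weights and the sets $B_{\alpha,l}$ belong to $V$.

Given $\Xc\subs\Eb$ in $V_\gamma$, Lemma \ref{lim} gives sets $\Xc_n$ in earlier models such that $\Xc$ accumulates at a weight iff every $\Xc_n$ does. So $(p_i)$ is absorbing in $V_\gamma$. Given $g\in\omega^\omega\cap V_\gamma$, apply the same lemma to its graph $X$. Each $X_n$ meets every $\{k\}\times\omega$, so it includes the graph of a function from an earlier model. Hence for all but countably many $\alpha$, every $X_n$ meets every $B_{\alpha,l}$. The same is then true of $X$, so $(f_\alpha)$ is unbounded in $V_\gamma$.

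In the final model $\af=\cc=\aleph_2$, and $(p_i)$ is maximal by Lemma \ref{max}. A countable aof is never maximal (take the span of one unit vector from each of its orthogonal lifts), so $\af^*=\aleph_1$.
\end{proof}

\begin{cor}
``There is a maximal aof that is smaller than every maximal adf'' is consistent with ZFC.
\end{cor}

\section{$\pfr^*$ and $\tf^*$}

Malliaris and Shelah \cite{MS1} proved $\pfr=\tf$ by studying cuts in a generic ultrapower. By Theorem \ref{tthm}, we cannot obtain $\pfr^*=\tf^*$ by identifying these cardinals with the classical ones. We adapt their method instead. A generic filter on $\Pc$ gives a measure on $\omega$ in place of an ultrafilter, and we fill cuts by taking medians.

A \emph{$(\lambda,\lambda)$-cut} in a linear order is a strictly increasing $\lambda$-sequence lying below a strictly decreasing $\lambda$-sequence, with no element between them. We use the following result without proof.

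\begin{theorem}[Malliaris--Shelah \cite{MS2}]\label{ms}
Let $M$ be a model of Peano arithmetic and $\kappa$ an infinite cardinal. If the order of $M$ has cofinality greater than $\kappa$ and has no $(\lambda,\lambda)$-cut for any infinite regular $\lambda\leq\kappa$, then $M$ is $\kappa^+$-saturated.
\end{theorem}

We also need the analog of the classical inequality $\tf\leq\bfr$, for which we claim no novelty.

\begin{lemma}\label{tb}
$\tf^*\leq\bfr$.
\end{lemma}
\begin{proof}
For an increasing $f\in\omega^\omega$, call a projection $q$ \emph{$f$-spread} if $\|P_{[n,f(n)]}q\|\to0$. This property depends only on $\pi(q)$ and passes to smaller elements of $\Pc$. Below any $\langle v_k\rangle$ there is a nonzero $f$-spread element: thin out $(v_k)$ so that no interval $[n,f(n)]$ meets two of the supports, and take normalized sums of successive groups of $1,2,3,\dots$ vectors.

So given fewer than $\tf^*$ increasing functions, we can build a decreasing sequence in $\Pc$ and obtain a projection $q$ of infinite rank that is spread for all of them. Choose $g(n)$ with $\|P_{[n,g(n)]}q\|>1/2$. Then $g$ eventually dominates each of the functions.
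\end{proof}

\begin{lemma}\label{med}
Let $\lambda<\tf^*$ be an infinite cardinal, let $0\neq p\in\Pc$, and let $f_\alpha,g_\alpha\in\omega^\omega$ for $\alpha<\lambda$. Suppose that $p\leq\pi(P_{A_{\alpha\beta}})$ for all $\alpha\leq\beta<\lambda$, where
\[A_{\alpha\beta}=\{n:f_\alpha(n)\leq f_\beta(n)\leq g_\beta(n)\leq g_\alpha(n)\}.\]
Then there are $h\in\omega^\omega$ and a nonzero $q\leq p$ such that for every $\alpha$ we have $q\leq\pi(P_{B_\alpha})$, where $B_\alpha=\{n:f_\alpha(n)\leq h(n)\leq g_\alpha(n)\}$.
\end{lemma}
\begin{proof}
Take $\langle v_k\rangle\leq p$ and put $\mu_k(A)=\|P_Av_k\|^2$. Then $\mu_k(A_{\alpha\beta})\to1$. Since $\lambda<\bfr$, there are positive $\eta_k\to0$ such that for each $\alpha\leq\beta$, eventually $\mu_k(\omega-A_{\alpha\beta})\leq\eta_k$. Any family of fewer than $\bfr$ sequences tending to infinity has an eventual lower bound tending to infinity. So, starting from $d_0(k)=\eta_k^{-1/2}$, we can recursively choose $d_\alpha(k)\to\infty$ such that for $\alpha<\beta$, eventually $d_\beta(k)+1\leq d_\alpha(k)$.

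Let $Z$ be the set of pairs $(k,z)$ with $z:\supp v_k\to\omega$ and $z\leq g_0$ pointwise. There are finitely many such pairs for each $k$. Put
\begin{align*}
\phi_\alpha(k,z)&=\mu_k\{n\in\supp v_k:z(n)\notin[f_\alpha(n),g_\alpha(n)]\},\\
Z_\alpha&=\{(k,z)\in Z:\phi_\alpha(k,z)\leq\eta_kd_\alpha(k)\}.
\end{align*}
Each $Z_\alpha$ is infinite, as we see by taking $z$ to be a restriction of $\min(f_\alpha,g_0)$. If $\alpha<\beta$, then $\phi_\alpha(k,z)\leq\phi_\beta(k,z)+\eta_k$ for large $k$, so $Z_\beta-Z_\alpha$ is finite.

Since $\lambda<\tf^*$, the projections $\pi(P_{Z_\alpha})$ have a nonzero lower bound in the Calkin algebra of $l^2(Z)$. Take a block sequence below it. The squared moduli of its terms are finitely supported probability measures $\nu_j$ on $Z$ with $\nu_j(Z_\alpha)\to1$ for every $\alpha$. Let $I_j$ be the set of first coordinates of points in $\supp\nu_j$. Passing to a subsequence, we may assume that the $I_j$ are successive. Since $\eta_kd_\alpha(k)\to0$, we have $\int\phi_\alpha\,d\nu_j\to0$.

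For $k\in I_j$, let $a_k$ be the $\nu_j$-measure of the fiber over $k$. For $n\in\supp v_k$, let $h(n)\in\omega$ be a median of $z(n)$ with respect to $\nu_j$ conditioned on that fiber. Let $h$ be $0$ elsewhere. If such an $n$ is not in $B_\alpha$, then $z(n)\notin[f_\alpha(n),g_\alpha(n)]$ with conditional probability at least $1/2$. So the block sequence $u_j=\sum_{k\in I_j}\sqrt{a_k}\,v_k$ satisfies
\[\|P_{\omega-B_\alpha}u_j\|^2=\sum_{k\in I_j}a_k\mu_k(\omega-B_\alpha)\leq2\int\phi_\alpha\,d\nu_j\to0.\]
Take $q=\langle u_j\rangle$.
\end{proof}

\begin{theorem}\label{pt}
$\pfr^*=\tf^*$.
\end{theorem}
\begin{proof}
Clearly $\pfr^*\leq\tf^*$. Let $\kappa<\tf^*$ be infinite, and let $p_i$, $i<\kappa$, be projections whose images in $\Pc$ form a centered set. We must find a nonzero lower bound. Here $V$ is an arbitrary model of ZFC. We use forcing only to find objects that belong to $V$.

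Let $G$ be generic for $\Pc-\{0\}$. Decreasing sequences of length at most $\kappa$ in this poset have lower bounds. Hence no new $\kappa$-sequences of elements of $V$ are added, and any $\kappa$ elements of $G$ have a lower bound in $G$. For $A\subs\omega$, the set of $p$ such that $p\pi(P_A)p$ is a scalar multiple of $p$ is dense: pass to a block sequence along which $\|P_Av_k\|$ converges. Let $\mu(A)$ be the scalar given by any such $p\in G$. Then $\mu$ is a finitely additive probability measure vanishing on finite sets, and $\mu(A)=1$ iff $\pi(P_A)\in G$.

In $V[G]$, the quotient of $P(\omega)$ by the $\mu$-null sets is a ccc Boolean algebra. Forcing with it adds an ultrafilter $\Vc$ on $P(\omega)\cap V$. By the proof of \L o\'s's theorem, $M=(\omega^\omega\cap V)/\Vc$ is an elementary extension of $(\omega,+,\cdot,<)$. This second forcing has two properties.
\begin{itemize}
\item[(a)] $A\in\Vc$ is forced iff $\mu(A)=1$.
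\item[(b)] Every name for an element of $M$ is forced to equal $[f]$ for a single $f\in V$.
\end{itemize}
For (b), take a countable maximal antichain deciding a representative, represent it by disjoint subsets of $\omega$, and patch the representatives together. The resulting function lies in $V[G]$, and hence in $V$.

We claim that $M$ is forced to be $\kappa^+$-saturated. By (b) and Lemma \ref{tb}, its cofinality is greater than $\kappa$. Suppose that some condition forces that there is a $(\lambda,\lambda)$-cut, with $\lambda\leq\kappa$. Choose names for its two sequences, taking them to be constantly $0$ off that condition. By (a) and (b), they are represented by sequences $(f_\alpha)$ and $(g_\alpha)$, which belong to $V$, such that all the sets $A_{\alpha\beta}$ of Lemma \ref{med} have measure $1$. Some $p\in G$ lies below every $\pi(P_{A_{\alpha\beta}})$. The elements $q$ provided by Lemma \ref{med} are dense below $p$, so one of them is in $G$. The corresponding $[h]$ fills the cut, a contradiction. The claim now follows from Theorem \ref{ms}.

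In $V$, enumerate the subspaces spanned by finite subsets of $Q$ as $(H_m)$, and let
\[X_i(n)=\{m:\dim H_m>n\text{ and }\|(1-p_i)|_{H_m}\|<2^{-n}\}.\]
For each finite $F\subs\kappa$, the set $\bigcap_{i\in F}X_i(n)$ is nonempty: take the span of $n+1$ vectors with successive supports from $W(\{p_i:i\in F\},2n+1,0)$. Since $\kappa<\bfr$, there is $b\in\omega^\omega$ such that for each $F$, this intersection has an element below $b(n)$ for all large $n$. Put
\[c_i(n)=\sum\{2^m:m\in X_i(n),\ m<b(n)\}.\]
The formulas ``the $x$th binary digit of $[c_i]$ is $1$'' are finitely satisfiable in $M$, so it is forced that they are simultaneously realized. By (a) and (b), there is $h\in\omega^\omega\cap V$ such that each $A_i=\{n:h(n)\in X_i(n)\}$ has measure $1$. Thus some nonzero $q\in\Pc$ lies below every $\pi(P_{A_i})$.

Both $h$ and $q$ belong to $V$, where we finish the proof. Recursively choose an orthonormal sequence $(w_n)$ with $w_n\in H_{h(n)}$ whenever $\dim H_{h(n)}>n$. Let $J$ be the isometry with $Je_n=w_n$. Each $(1-p_i)JP_{A_i}$ is Hilbert--Schmidt. Hence $\pi(J)q\pi(J)^*$ is a nonzero projection below every $\pi(p_i)$.
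\end{proof}

\end{document}
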